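# A sharp logarithmic Landesman–Lazer condition for periodic parabolic problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Landesman–Lazer condition for a periodic parabolic problem at resonance says that the averaged potential grows linearly on the eigenspace. At a simple nonzero eigenvalue we show that logarithmic growth suffices, and that no slower rate does. In particular, the Ahmad–Lazer–Paul theorem fails for periodic parabolic problems, by exactly a logarithm. At eigenvalues of any multiplicity we prove Kokocki's index formula under a square-root condition whose exponent is optimal.

## 1. Introduction

### Setting

We use the setting of Kokocki [K1]. Let $\Omega\subset\mathbb R^n$ be open and bounded, let $-A$ generate a compact semigroup $S_A$ on $L^2(\Omega)$, and let $\lambda\in\mathbb R$ satisfy
$$N:=\ker(A-\lambda)=\ker(A^*-\lambda)=\ker(I-e^{\lambda T}S_A(T))\ne0 .\tag{1}$$
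We seek $T$-periodic mild solutions of
$$u_t+Au-\lambda u=f(t,x,u).\tag{P}$$
Throughout, $f(t,x,s)$ is continuous, $T$-periodic in $t$, bounded by $M$, and $M$-Lipschitz in $s$.

Let $\mathbb T=\mathbb R/T\mathbb Z$, give $Q=\mathbb T\times\Omega$ the measure $dt\,dx/T$, and let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(Q)$. Let $\Pi:L^2(Q)\to N$ be the orthogonal projection and $\mathbb S$ the unit sphere of $N$. Put
$$F(u)=f(\cdot,\cdot,u),\qquad g=\Pi F|_N,\qquad \mathcal G(u)=\int_Q\int_0^{u(t,x)}f(t,x,s)\,ds .$$
Let $\Psi_T$ be the time-$T$ map of (P), let $d=\dim N$, and let $\mu$ be the total algebraic multiplicity of the eigenvalues of $e^{\lambda T}S_A(T)$ in $(1,\infty)$.

We say that *the index formula holds* if the periodic solutions form a bounded set, $g\neq0$ outside a ball, and for all large $R$
$$\deg_{LS}(I-\Psi_T,B_R)=(-1)^{\mu+d}\deg_B(g,B_R\cap N).$$
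If also $\langle g(v),v\rangle$ has a fixed sign $\sigma$ for large $v$, then $\deg_B=\sigma^d$, and (P) has a periodic solution.

### Known results

The main results of [K1], Theorems 4.1 and 4.2, assume:

**(L)** The limits $f_\pm(t,x)=\lim_{s\to\pm\infty}f(t,x,s)$ exist.

In that case
$$\mathcal L(\phi):=\int_Q(f_+\phi^+-f_-\phi^-)=\lim_{r\to+\infty}\frac{\mathcal G(r\phi)}{r}=\lim_{r\to+\infty}\frac{\langle g(r\phi),r\phi\rangle}{r}.$$
Kokocki proves the index formula when $\mathcal L\ne0$ on $\mathbb S$, and existence when $\mathcal L$ has one sign on $\mathbb S$.

Existence results of this type go back to Brezis and Nirenberg [BN], and [CL] treats $\mathbb R^n$. In [K2] the hypothesis is replaced by geometric sign conditions, which also cover strong resonance and again give a priori bounds. Krasnosel'skii and Mawhin [KM] compute the index at infinity for oscillating nonlinearities and one-dimensional kernels. Related estimates for projections of increments of the nonlinearity appear in [KKR].

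For *elliptic* problems, variational methods give more. The Ahmad–Lazer–Paul condition, $\mathcal G\to+\infty$ or $\mathcal G\to-\infty$ on $N$, already suffices [ALP]; see also [FG, DL]. Problem (P) does not have this variational structure. To my knowledge, the growth of $\mathcal G$ that it requires had not been determined.

### New results

Theorems A–C concern second-order operators, under the following assumptions.

**(E)** $\Omega$ is connected with $C^\infty$ boundary. The operator is $A=-\operatorname{div}(a\nabla)$, with $a\in C^\infty(\overline\Omega)$ symmetric and positive definite, and with Dirichlet or conormal Neumann conditions. The eigenvalue $\lambda$ is nonzero.

**(X)** $f(t,x,s)-f(t,x,0)$ is $M$-Lipschitz in $x$.

Condition (1) is automatic under (E). The constants $C_0,C_1$ below depend only on $\Omega,A,\lambda,T,M$.

**Theorem A.** *Assume (E), (X) and $N=\mathbb R\phi$, with $\|\phi\|=1$. Fix $\sigma\in\{\pm1\}$ and put*
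$$\Lambda=\min_{\pm}\ \limsup_{r\to+\infty}\frac{\sigma\,\mathcal G(\pm r\phi)}{\log r}.$$
*Suppose that either (i) (L) holds and $\Lambda>0$, or (ii) $\Lambda>C_0$. Then (P) has a periodic solution.*

*More precisely, there are arbitrarily large $r_+,r_-$ such that the periodic solutions with $-r_-<\langle u,\phi\rangle<r_+$ give a compact isolated set of fixed points of $\Psi_T$, of index $(-1)^{\mu+1}\sigma$.*

**Theorem B.** *Assume (E) and $N=\mathbb R\phi$.*

*(i) For every function $\varrho(r)=o(\log r)$ there is a smooth $f$ satisfying (X) and (L), with $f_\pm=0$ and $\mathcal G(\pm r\phi)\ge\varrho(r)$ for large $r$, such that (P) has no $T$-periodic solution.*

*(ii) There are $c>0$ and a smooth $f$ satisfying (X), with $\mathcal G(\pm r\phi)\ge c\log r$ for large $r$, such that (P) has no $T$-periodic solution.*

Thus the logarithm is optimal for every operator covered by Theorem A, and $C_0$ cannot be replaced by $0$.

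**Theorem C.** *Assume (E) and (X), with $d$ arbitrary. The index formula holds if*
$$\liminf_{v\in N,\ \|v\|\to\infty}\frac{|\langle g(v),v\rangle|}{\|v\|^{1/2}}>C_1 .$$
*This is false with $0$ in place of $C_1$.*

The last theorem needs neither (E) nor (X). With $\Omega_0=\emptyset$ it contains Theorems 4.1 and 4.2 of [K1].

**Theorem D.** *Let $\Omega_0\subset\Omega$ be open. Suppose that every $\phi\in N$ belongs to $W^{1,1}_{loc}(\Omega_0)$ and has $\nabla\phi\ne0$ a.e. on $\Omega_0\cap\{\phi\ne0\}$. Suppose that the limits in (L) exist for $x\notin\Omega_0$, and that $(t,x)\mapsto f(t,x,\cdot)\in C_b(\mathbb R)$ is strongly measurable on $\mathbb T\times\Omega_0$. Then the index formula holds if*
$$\liminf_{\|v\|\to\infty}|\langle g(v),v\rangle|/\|v\|>0.\tag{2}$$
*Condition (2) holds if the Cesàro limits $\lim_{s\to\pm\infty}s^{-1}\int_0^sf$ exist and $\mathcal L$, formed with these limits, does not vanish on $\mathbb S$.*

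For divergence-form operators with $C^1$ coefficients and $\lambda\ne0$ one may take $\Omega_0=\Omega$. Indeed $\phi\in H^2_{loc}$, so $A\phi=0$ a.e. on $\{\nabla\phi=0\}$.

As an example, Theorem A applies to $f=h(t,x)+b(s)+f_1(t,x,s)$ whenever $\langle h,\phi\rangle=0$, $\int_0^sb\,/\log|s|\to+\infty$ as $|s|\to\infty$, and $f_1$ satisfies (X) and has time average zero. No sign, limit or smallness condition is needed. Under the hypotheses of Theorem A the periodic solutions can even form an unbounded set (§6.2). I do not determine the optimal growth of $\mathcal G$ at multiple eigenvalues.

**Method.** A Lyapunov–Schmidt reduction is possible near infinity, although $f$ is not small. The reduced equation differs from a gradient equation by the area swept out by a curve in a Hilbert space. We show that this curve is bounded in $H^{1/2}$ on each dyadic interval. Each such interval therefore contributes a bounded area, which gives the logarithm. The gain of half a derivative is analogous to velocity averaging [GLPS].

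## 2. Preliminaries

Let $(P_\varepsilon)$ denote (P) with $\varepsilon F$ in place of $F$. We use the following case of [K1, Theorem 3.2]. It holds for any bounded, continuous, $T$-periodic map $F(t,u)$ on $L^2(\Omega)$ that is uniformly Lipschitz in $u$.

*If $U\subset N$ and $U'\subset N^\perp$ are balls about $0$ and $g\ne0$ on $\partial U$, then for small $\varepsilon>0$ the time-$T$ map of $(P_\varepsilon)$ has index $(-1)^{\mu+d}\deg_B(g,U)$ on $U\oplus U'$.*

Excision and homotopy in $\varepsilon$ give the following, as in [K1].

**Lemma 1.** *If $g\ne0$ outside a ball and the periodic solutions of $(P_\varepsilon)$, $0<\varepsilon\le1$, are uniformly bounded, then the index formula holds.*

In §§2–5 we assume (E) and (X). Constants depend only on $\Omega,A,\lambda,T,M$.

Let $V$ be the form domain of $A$, which is $H^1_0$ or $H^1$. Put $Y=L^2(\mathbb T;V)$ and $Z=L^2(\mathbb T;V^*)$. With $\nu=2\pi/T$, the operator $\partial_t+A-\lambda$ is diagonal in the basis $e^{im\nu t}\phi_j(x)$, where $A\phi_j=\lambda_j\phi_j$. Its kernel is $N$. Off the kernel,
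$$|im\nu+\lambda_j-\lambda|\ge c(1+|m|+\lambda_j).$$
Let $K$ be its inverse on $\ker\Pi$, extended by zero on $N$. Then
$$\|Kp\|_Y+\|\partial_tKp\|_Z\le C\|p\|_Z,\qquad \sup_t\|Kp(t)\|_{C^1(\overline\Omega)}\le C\|p\|_\infty .\tag{3}$$
The second bound follows from parabolic $L^q$ estimates with $q>n+2$.

The periodic solutions of (P) are exactly the functions $u=v+Kp$ with
$$v\in N,\qquad p=F(v+Kp),\qquad \Pi p=0.\tag{4}$$
Here $p$ belongs to $\mathcal D=\{p:\|p\|_\infty\le M\}$, a closed bounded convex subset of $Z$.

For a function $U$ with values in a Hilbert space, write
$$[U]_J^2=\iint_{J\times J}\frac{\|U(r)-U(r')\|^2}{|r-r'|^2}\,dr\,dr' .$$
By Plancherel's theorem, $[U]_{\mathbb R}^2$ is a constant multiple of $\int|\tau|\,\|\widehat U(\tau)\|^2d\tau$.

## 3. Oscillation along an eigenfunction

Each $\phi\in\mathbb S$ is smooth on $\overline\Omega$ and has no zero of infinite order there. This follows from strong unique continuation for second-order elliptic inequalities with Lipschitz principal coefficients [H, Theorem 17.2.6]. At a boundary point, first reflect $\phi$, oddly or evenly, in boundary normal coordinates for the metric $a^{-1}$.

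**Lemma 2.** *There are $c,C,k>0$ such that every $\phi\in\mathbb S$ has the following properties.*

*(a) $|\{|\phi|\le\delta\}|\le C\delta^{1/k}$ for $\delta>0$.*

*(b) The set $\Omega\cap\{\phi\ne0\}$ is a disjoint union of at most $C$ Borel sets $E$, each with an associated direction. Every line in that direction meets $E$, up to finitely many points, in at most $C$ open intervals $I$. On each $I$, the function $\theta=\log|\phi|$ of the arclength $y$ satisfies one of*
$$\text{(I)}\quad|\theta'|\ge c,\ \ \operatorname{Var}_I(1/\theta')\le C;\qquad\qquad\text{(II)}\quad|\theta''|\ge c,\ \ \theta'\ne0 .$$

*Proof.* Extend a basis of $N$ smoothly beyond $\overline\Omega$. Fix $(\phi_0,x_0)\in\mathbb S\times\overline\Omega$. We first treat $\phi$ near $\phi_0$, on a small ball $B$ about $x_0$.

Let $k\ge1$ be minimal with $D^k\phi_0(x_0)\ne0$. If $\phi_0(x_0)\ne0$, then $k\le2$, because $\lambda\ne0$. Choose a unit vector $e$ with $\partial_e^k\phi_0(x_0)\neq0$, transversal to $\partial\Omega$ if $x_0\in\partial\Omega$. For small $B$, lines with direction near $e$ meet $B\cap\Omega$ in at most one interval. Also $|\partial_e^k\phi|\ge c$ on $B$, so the one-dimensional sublevel estimate gives (a) on $B$.

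If $k=1$, use the direction $e$. Then $1/\theta'=\phi/\partial_e\phi$ is bounded in $C^1$. Cutting at the possible zero of $\phi$ gives (I).

If $k=2$ and $\phi_0(x_0)\ne0$, then $|\partial_e^2\theta|\ge c$ on $B$. Cutting at the possible zero of $\theta'$ gives (II).

In the remaining case $\phi_0$ vanishes to order $k\ge2$ at $x_0$. Choose finitely many unit vectors $e_i$ such that the $e_i\otimes e_i$ span the symmetric matrices. Take them so close to $e$ that $D^k\phi_0(x_0)[e_{i_1},\dots,e_{i_k}]\ne0$ for all choices of indices. The eigenvalue equation gives $c_1\in(0,\frac12)$ with
$$\max_{i}\max_{j=1,2}|\partial_{e_i}^j\phi|\ge c_1|\phi|\quad\text{in }\Omega .$$

Consider the functions $\phi$ and $\partial_{e_i}^j\phi-\alpha\phi$, where $j=1,2$ and $\alpha\in\{0,\pm c_1\}$. Their derivatives of order $k$ and $k-j$, respectively, in any direction $e_l$ are nonzero at $(\phi_0,x_0)$, and hence nearby. By Rolle's theorem, each has at most $k$ zeros on a chord of $B$ parallel to $e_l$. Cut the chords at all these zeros.

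Assign a point to the first $i$ with $|\partial_{e_i}\phi|\ge c_1|\phi|$. If there is none, assign it to the first $i$ with $|\partial^2_{e_i}\phi|\ge c_1|\phi|$. This defines two families of sets, with directions $e_i$, and the assignment is constant on each cut interval.

- In the first family, $|\theta'|\ge c_1$, and $(1/\theta'-y)'=-\phi\phi''/\phi'^2$ has constant sign. So $1/\theta'-y$ is bounded and monotone, and (I) holds.
- In the second family, $|\theta''|=|\phi''/\phi-\theta'^2|\ge c_1-c_1^2$, and (II) holds.

Finally, cover $\mathbb S\times\overline\Omega$ by finitely many such neighbourhoods and take the largest $k$. For a given $\phi$, make the relevant balls disjoint by removing the earlier ones from each. Each removal at most doubles the number of intervals. ∎

**Lemma 3.** *Let $b(x,s)$ be $L$-Lipschitz on $\Omega\times\mathbb R$, with $|b|\le\eta\le L$. Let $\phi\in\mathbb S$ and $U(r)=b(\cdot,r\phi(\cdot))\in V^*$. There is $\kappa_0>0$ such that the following hold, with constants depending also on $L$.*

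*If $b\in C^1$ and $r\ge1$, then*
$$\Big|\int_\Omega b_s(x,r\phi)\,\phi z\Big|\le Cr^{-1/2}\|z\|_{W^{1,1}},\qquad\Big|\int_\Omega b_s(x,r\phi)\,z\Big|\le Cr^{-\kappa_0}\|z\|_{W^{1,1}} .\tag{5}$$
*For every interval $J\subset[R,2R]$ with $R\ge1$,*
$$[U]_J^2\le C\eta^{1/2}|J|/R.\tag{6}$$

*Proof.* By extension, mollification and Fatou's lemma, we may assume $b\in C^1$ throughout. Extend test functions $z$ to $\mathbb R^n$ by a bounded extension operator.

Fix an interval $I$ from Lemma 2, and put $\|z\|_I=\sup_I|z|+\int_I|z'|$. For $0<\delta\le1$, let $I_0=\emptyset$ in case (I), and $I_0=\{|\theta'|<\delta\}$ in case (II). Let $I_1=I\setminus I_0$. In case (II), $|\theta'|$ is monotone and is at least $c$ times the distance to one endpoint. So in both cases $I_0$ and $I_1$ are intervals, and
$$|I_0|\le C\delta,\quad\operatorname{osc}_{I_0}\theta\le C\delta^2,\quad\|1/\theta'\|_{I_1}\le C/\delta,\quad\int_{I_1}|\theta'|^{-1}\le C\delta^{-1/2}.$$
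The chain rule gives $\partial_rU=b_s\phi=(\partial_yU-b_y)/(r\theta')$. Integrating by parts,
$$\Big|\int_{I_1}\partial_rU\,z\,dy\Big|\le \frac Cr\Big(\frac\eta\delta+\delta^{-1/2}\Big)\|z\|_I.\tag{7}$$

*Proof of (5).* The integral over $I_0$ is at most $C\delta\|z\|_I$. Take $\delta=r^{-1/2}$, sum over the intervals and integrate over the lines. This gives the first inequality.

For the second, write
$$z=\phi\,\frac{\phi z}{\phi^2+\delta^2}+\frac{\delta^2z}{\phi^2+\delta^2}.$$
The first term contributes at most $Cr^{-1/2}\delta^{-2}\|z\|_{W^{1,1}}$. The factor $\delta^2/(\phi^2+\delta^2)$ is at most $\delta+1_{\{|\phi|\le\sqrt\delta\}}$, so its $L^n$ norm is at most $C\delta^{1/(2kn)}$. Use $W^{1,1}\subset L^{n/(n-1)}$ and take $\delta=r^{-1/8}$.

*Proof of (6).* Put $\ell=|J|/R$ and $\delta=\ell^{1/2}$. We first show that
$$[U]_J^2\le C\ell(\eta^2+\ell^{1/2}).\tag{8}$$
By Fubini and Cauchy–Schwarz, it suffices to prove this for each $U1_I$, with values in $H^{-1}(\mathbb R)$.

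By (7), $U1_{I_1}$ has Lipschitz constant at most $CR^{-1}(\eta\ell^{-1/2}+\ell^{-1/4})$ in $r$. So it satisfies (8).

On $I_0$, substitute $\rho=\log r$, which changes the seminorm by a bounded factor. For $r\in J$ and $y\in I_0$, the numbers $\rho+\theta(y)$ lie in an interval $J'$ of length at most $C\ell$. Put $h(y,\xi)=b(y,\pm e^\xi)1_{J'}(\xi)$, where $\pm$ is the sign of $\phi$ on $I$. Then $U=h(y,\rho+\theta(y))$, and this formula extends $U1_{I_0}$ to all $\rho\in\mathbb R$. Its Fourier transform in $\rho$ is $e^{i\tau\theta(y)}\widehat h(y,\tau)1_{I_0}$.

Since $|\theta''|\ge c$, van der Corput's lemma [S, Ch. VIII, §1.2] gives $|\int_{I_0}e^{i\tau\theta}z|\le C|\tau|^{-1/2}\|z\|_{I_0}$. Hence, for a fixed $y_0\in I_0$,
$$|\tau|^{1/2}\big\|e^{i\tau\theta}\widehat h\,1_{I_0}\big\|_{H^{-1}}\le C\Big(|\widehat h(y_0,\tau)|+\int_{I_0}|\partial_y\widehat h(y,\tau)|\,dy\Big).$$
Square, integrate in $\tau$, and use Plancherel's theorem. We get $[U1_{I_0}]_J^2\le C\ell(\eta^2+|I_0|^2)$, which proves (8).

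If $\ell\le\eta$, then (8) implies (6). Otherwise, cover the pairs with $|r-r'|\le\eta R/2$ by $O(\ell/\eta)$ squares $J_1\times J_1$, where $J_1\subset J$ and $|J_1|=\eta R$. By (8), these pairs contribute at most $C\ell\eta^{1/2}$. Since $\|U\|\le C\eta$, the remaining pairs contribute at most $C\eta^2|J|/(\eta R)=C\eta\ell$. ∎

## 4. Reduction and the area estimate

Fix $\phi\in\mathbb S$, and put $\Phi(r,p)=F(r\phi+Kp)\in\mathcal D$ for $p\in\mathcal D$.

**Proposition 4.** *There are $\kappa>0$, $R_0\ge1$ with $R_0^{-\kappa}\le\frac12$, and a function $\omega$ with $1/R\le\omega(R)\le C$, all independent of $\phi$, with the following property. For $R\ge R_0$, $r,r'\in[R,2R]$, intervals $J\subset[R,2R]$ and $p,q\in\mathcal D$:*

*(a) $\|\Phi(r,p)-\Phi(r,q)\|_Z\le R^{-\kappa}\|p-q\|_Z$;*

*(b) $|\langle\Phi(r,p)-\Phi(r,q),\phi\rangle|\le CR^{-1/2}\|p-q\|_Z$;*

*(c) $\|\Phi(r,q)-\Phi(r',q)\|_Z\le CR^{-1/2}|r-r'|$;*

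*(d) $[\Phi(\cdot,q)]_J^2\le\omega(R)|J|/R$, in the norm of $Z$.*

*If (L) holds, then $\omega$ can be chosen with $\omega(R)\to0$.*

*Proof.* We estimate for fixed $t$ and then integrate. By (X) and (3), the functions
$$b^q(x,s)=f(t,x,s+Kq(t,x))-f(t,x,0),\qquad q\in\mathcal D,$$
are uniformly bounded and uniformly Lipschitz. Only their differences occur in (a)–(c). So there we may mollify $f(t,x,s)-f(t,x,0)$ in $(x,s)$ and pass to the limit.

At time $t$,
$$\Phi(r,p)-\Phi(r,q)=K(p-q)\int_0^1b_s^{\,q+\xi(p-q)}(x,r\phi)\,d\xi .$$
Apply (5), the inequality $\|z_1z_2\|_{W^{1,1}}\le C\|z_1\|_{H^1}\|z_2\|_{H^1}$, and (3). This gives (b), and also (a) with $\kappa=\kappa_0/2$ and $R_0$ large. The first inequality in (5) gives (c), and (6) gives (d) with $\omega=C$.

Now assume (L). Put $S=\log R$ and $\bar b(x,s)=b^q(x,\max(-S,\min(s,S)))$. By (X), the convergence in (L) is uniform in $x$ for each $t$. Hence $|b^q-\bar b|\le\eta_t(R)$, where $\eta_t(R)$ is bounded, independent of $q$, and tends to $0$ for each $t$. Apply (6) to $b^q-\bar b$.

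On $[R,2R]$, the function $r\mapsto\bar b(x,r\phi(x))$ is constant unless $|\phi(x)|\le S/R$. By Lemma 2(a), it is Lipschitz into $L^2(\Omega)$ with constant $C(S/R)^{1+1/(2k)}$. So (d) holds with
$$\omega(R)=C\int_{\mathbb T}\eta_t(R)^{1/2}dt+CS^2(S/R)^{1/k}+1/R,$$
which tends to $0$ by dominated convergence. ∎

By (a), for $r\ge R_0$ there is a unique $p(r)\in\mathcal D$ with $p(r)=\Phi(r,p(r))$. By (a) and (c), $p$ is Lipschitz on $[R,2R]$ with constant $CR^{-1/2}$. Define the continuous function
$$\gamma_\phi(r)=\langle p(r),\phi\rangle .$$

The next lemma transfers (d) from the frozen maps $\Phi(\cdot,q)$ to the fixed point.

**Lemma 5.** *With $\omega=\omega(R)$, we have $[p]^2_{[R,2R]}\le C\omega$, and*
$$\|p(r)-p(r')\|_Z^2\le C\omega|r-r'|/R\qquad\text{for } r,r'\in[R,2R].\tag{9}$$

*Proof.* Put $\delta=R^{-\kappa}\le\frac12$. For an interval $J\subset[R,2R]$, let $q\in\mathcal D$ be the mean of $p$ over $J$, and put $o_J^2=|J|^{-1}\int_J\|p-q\|^2$. By (a),
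$$\|p(r)-p(r')\|\le\|\Phi(r,q)-\Phi(r',q)\|+\delta\|p(r)-q\|+\delta\|p(r')-q\|.\tag{10}$$
Taking root mean squares over $J\times J$ gives $\sqrt2\,o_J\le[\Phi(\cdot,q)]_J+2\delta o_J$. By (d),
$$o_J^2\le C\omega|J|/R .$$
The means of $p$ over $J$ and over either half of $J$ differ by at most $\sqrt2o_J$. Halve $[r,r']$ repeatedly towards each endpoint and sum the resulting geometric series, as in Campanato's lemma. This gives (9).

Next square (10), divide by $|r-r'|^2$ and integrate:
$$\iint_{\substack{r,r'\in J\\|r-r'|\ge\delta^2|J|}}\frac{\|p(r)-p(r')\|^2}{|r-r'|^2}\le3[\Phi(\cdot,q)]_J^2+12\,o_J^2\le C\omega|J|/R.\tag{11}$$
Taking $J=[R,2R]$ bounds the contribution of the pairs with $|r-r'|\ge\delta^2R$ by $C\omega$.

For $j\ge1$, the pairs with $\delta^{j+2}R\le|r-r'|\le\delta^{j+1}R$ are covered by $O(\delta^{-j})$ squares $J\times J$ with $|J|=\delta^jR$. By (11), they contribute at most $C\omega$. Because $\delta$ is a power of $R$, at most $2/\kappa$ values of $j$ are needed to cover all pairs with $|r-r'|\ge1/R$.

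By the Lipschitz bound, the remaining pairs contribute at most $C/R\le C\omega$. ∎

**Proposition 6.** *For $r\ge R_0$,*
$$\Big|\int_{R_0}^r\gamma_\phi-\mathcal G(r\phi)\Big|\le C+C_0\log r.$$
*If (L) holds, the left side is $o(\log r)$.*

*Proof.* Let $w(r)=Kp(r)$, which is bounded and locally Lipschitz in $Y$. Put
$$\mathcal E(r)=\mathcal G(r\phi+w)-\tfrac12\langle(A-\lambda)w,w\rangle,\qquad\beta(p,q)=\langle\partial_tKp,Kq\rangle .$$
Then $|\mathcal E(r)-\mathcal G(r\phi)|\le C$. By (3), $\beta$ is a bounded bilinear form on $Z$. We have $w_t+(A-\lambda)w=p-\Pi p$ and $\Pi w'=0$, where the prime denotes $d/dr$. Hence, for a.e. $r$,
$$\mathcal E'=\langle p,\phi+w'\rangle-\langle(A-\lambda)w,w'\rangle=\gamma_\phi+\beta(p,p').\tag{12}$$

We claim that for every $J=[r_1,r_2]\subset[R,2R]$,
$$\Big|\int_J\beta(p,p')\Big|\le C\omega(R)^{1/2}.\tag{13}$$
Let $l$ be the affine function that agrees with $p$ at $r_1$ and $r_2$. Let $z=p-l$ on $J$ and $z=0$ elsewhere. By (9),
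$$\int_J\|l'\|\le C\omega^{1/2},\qquad\|z(r)\|^2\le C\omega\operatorname{dist}(r,\partial J)/R .$$
Together with Lemma 5, this gives
$$[z]_{\mathbb R}^2=[z]_J^2+2\int_J\|z(r)\|^2\Big(\frac1{r-r_1}+\frac1{r_2-r}\Big)dr\le C\omega .$$
By Plancherel's theorem, $|\int\beta(z,z')|\le C\int|\tau|\|\widehat z\|^2\le C\omega$. Integration by parts gives
$$\int_J\beta(p,p')=\int_J\beta(z,z')+\int_J\beta(p,l')-\int_J\beta(l',z).$$
The last two terms are $O(\omega^{1/2})$, so (13) follows.

Now integrate (12) and split $[R_0,r]$ into dyadic intervals. The quantity to be estimated is at most
$$C+C\sum_{j\ge0,\ 2^jR_0\le r}\omega(2^jR_0)^{1/2}.$$
Both assertions follow. ∎

## 5. Proofs of Theorems A and C

**Proof of Theorem A.** In either case, Proposition 6 gives
$$\limsup_{r\to\infty}\ \sigma\int_{R_0}^r\gamma_{\pm\phi}=+\infty .$$
So there are arbitrarily large $r_\pm$ with $\sigma\gamma_{\pm\phi}(r_\pm)>0$.

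Let $D=M|\Omega|^{1/2}+1$, so that $|\langle F(u),\phi\rangle|<D$ for all $u$. With $\chi(s)=\max(-1,\min(s,1))$, define
$$F_\tau(u)(t)=F(u)(t)+\tau\sigma\,\chi\Big(\int_\Omega u(t)\phi\Big)\phi,\qquad0\le\tau\le D.$$
By (3), all periodic solutions with nonlinearity $\varepsilon F_\tau$, $0<\varepsilon\le1$, satisfy $\|u-\Pi u\|_\infty\le C$. Hence there is $R_1\ge R_0$ such that, whenever $\Pi u=\pm r\phi$ with $r\ge R_1$, the added term equals $\pm\tau\sigma\phi$ for all $t$. Take $r_\pm>R_1$.

Let $\varepsilon=1$, and suppose that a periodic solution has $\Pi u=\pm r_\pm\phi$. Since $K\phi=0$, the function $F(u)$ is the fixed point of §4 belonging to $\pm\phi$ and $r_\pm$. The equation $\Pi F_\tau(u)=0$ then reads $\gamma_{\pm\phi}(r_\pm)+\tau\sigma=0$, which is impossible.

So the pairs $(\tau,u(0))$ with $-r_-<\langle u,\phi\rangle<r_+$ form a bounded, open and closed subset of the fixed point set of the homotopy. This subset is compact, since the time-$T$ maps form a completely continuous family [K1, Theorem 2.1]. By generalized homotopy invariance, the index of its $\tau$-section does not depend on $\tau$.

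For $\tau=D$ and any $\varepsilon\in(0,1]$, the choice of $D$ excludes periodic solutions with $\|\Pi u\|\ge R_1$. In particular, the section at $\tau=D$ contains all the fixed points. Also $\sigma\langle F_D(v),v\rangle>0$ for large $v\in N$. Lemma 1 gives the index $(-1)^{\mu+1}\sigma$. This is nonzero, so the section at $\tau=0$ is nonempty. ∎

**Proof of Theorem C.** Let $u$ be a periodic solution of $(P_\varepsilon)$, and let $v=\Pi u$. Then $u=v+Kp$ with $p=\varepsilon F(u)\in\mathcal D$, and $\langle F(u),v\rangle=0$. If $\|v\|\ge R_0$, Proposition 4(b) with $q=0$ gives $|\langle g(v),v\rangle|\le C_1\|v\|^{1/2}$. The hypothesis therefore bounds $v$, and hence $u$, uniformly in $\varepsilon$. Apply Lemma 1. Sharpness is proved in §6.2. ∎

## 6. Sharpness

### 6.1. Proof of Theorem B

We may assume that $\phi>0$ somewhere. Fix a nonzero $\psi\ge0$ in $C_c^\infty(\Omega\cap\{\phi>0\})$. Fix a smooth even $\zeta:\mathbb R\to[0,1]$, nonincreasing on $[0,\infty)$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

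For (ii), let $\alpha\equiv1$. For (i), assume $\varrho\ge1$ and put
$$\alpha(s)=\sum_{j\ge1}2^{-j}\zeta\big(\log(1+s^2)/n_j\big).$$
Here $n_{j+1}\ge2n_j$, and $n_j$ is so large that $\varrho(r)\le8^{-j}\log r$ whenever $\log(1+r^2)\ge n_j$. If $n_j\le\log(1+s^2)\le n_{j+1}$, then
$$2^{-j}\le\alpha\le2^{1-j},\qquad |s\alpha'|+|s^2\alpha''|\le C2^{-j}/n_j .$$
Thus $\alpha\to0$ and $\alpha(r)^2\log r/\varrho(r)\to\infty$.

In both cases $s\alpha'/\alpha\to0$. Hence $|r|\alpha(r)^2\to\infty$, and $\alpha(r\phi+O(1))/\alpha(r)\to1$ uniformly on $\operatorname{supp}\psi$, as $|r|\to\infty$.

For $0<\delta<1$ and $S\ge1$, define
$$h_0(s)=\frac{\delta\,\alpha(s)^2s}{1+s^2}+3\zeta(s/S),\qquad h_1(s)=\alpha(s)e^{-i\operatorname{arsinh}s},$$
$$f(t,x,s)=\psi(x)\big[h_0(s)+\operatorname{Re}\big(e^{i\nu t}h_1(s)\big)\big].$$
This $f$ is smooth, bounded and Lipschitz. In case (i) it tends to $0$ as $|s|\to\infty$. The second term has time average zero, so
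$$\mathcal G(r\phi)\ge c\,\delta\,\alpha(r)^2\log|r|-C_S$$
for large $|r|$. This is the required growth.

Suppose that $u=r\phi+w$, with $w=KF(u)$, is a periodic solution. We choose $\delta$ and $S$ so that $\langle F(u),\phi\rangle>0$, contradicting (4). All the estimates below are uniform in $\delta$ and $S$.

We have $|w|\le C$, $|h_0'|+|h_1'|\le C/(1+|s|)$ and $|h_1''|\le C/(1+s^2)$. For large $|r|$, it follows that $F(u)=F(r\phi)+O(1/|r|)$. Put
$$\xi=\psi\, h_1(r\phi),\qquad y=(i\nu+A-\lambda)^{-1}\xi .$$
Then, with $w_0$ independent of $t$,
$$w=w_0(x)+\operatorname{Re}(e^{i\nu t}y)+O(1/|r|),\qquad\psi\phi\,h_1'(r\phi)=\frac{(-i+o(1))\,\xi}{|r|}.$$
Expand $h_1(u)$ about $r\phi$ and average in time. Since $\operatorname{Re}\big(i\int_\Omega y\bar\xi\big)=\nu\|y\|^2$, we obtain
$$\big\langle\psi\operatorname{Re}(e^{i\nu t}h_1(u)),\phi\big\rangle=\frac{\nu\|y\|^2+o(\alpha(r)^2)}{2|r|}+O(r^{-2}).$$

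As $r\to\pm\infty$, the function $\xi/\alpha(r)$ equals $\psi\phi^{\mp i}+o(1)$, up to a constant factor of modulus one. The resolvent is injective, so $\|y\|\ge c\,\alpha(r)$. Also $h_0(u)\ge-C\delta\alpha(r)^2/|r|$ on $\operatorname{supp}\psi$. Thus, for some $r_1$ independent of $\delta$ and $S$,
$$\langle F(u),\phi\rangle\ge(c-C\delta)\,\alpha(r)^2/|r|\qquad\text{if }|r|\ge r_1 .$$
Fix $\delta<c/C$.

If $|r|\le r_1$, then $|u|$ is bounded independently of $S$. Choose $S$ above this bound. Then $f(t,x,u)\ge(3-1-1)\psi=\psi$, and again $\langle F(u),\phi\rangle>0$. ∎

### 6.2. The exponent in Theorem C

Take $A=-\partial_x^2$ on $(0,\pi)$ with Dirichlet conditions, $\lambda=1$ and $T=2\pi$. Let $H(t)=j_0\sin t$, where $j_0$ is a zero of the Bessel function $J_0$. Both $H$ and $e^{iH}$ have mean zero. Put
$$f=H'(t)\sin x+\sin\big(s-H(t)\sin x\big)+\tfrac12s(1+s^2)^{-3/4}.$$
The odd function $W(r)=\int_0^\pi\sin(r\sin x)\sin x\,dx=\pi J_1(r)$ satisfies
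$$W(r)=\sqrt{2\pi/r}\,\sin(r-\pi/4)+O(r^{-3/2})\qquad(r\to+\infty).$$
So the time average of $W(r-H(t))$ is $O(|r|^{-3/2})$. For $v=r\sin x$, this gives
$$\langle g(v),v\rangle=(c_*+o(1))|r|^{1/2},\qquad c_*=\tfrac12\int_0^\pi\sqrt{\sin x}\,dx\in(0,\sqrt{2\pi}).$$

Let $q=H'\sin x$, so that $Kq=H\sin x$. As $r\to+\infty$, $\sin(r\sin x)$ tends to $0$ weakly in $L^2$, and hence strongly in $V^*$. Thus $F(v+Kq)\to q$ in $Z$. By Proposition 4(a), the fixed point $p=F(v+Kp)$ also tends to $q$. Proposition 4(b) now gives
$$\langle p,\sin x\rangle=\langle F(v+Kq),\sin x\rangle+o(r^{-1/2})=W(r)+(c_*+o(1))r^{-1/2}.$$
This changes sign at arbitrarily large $r$. By (4), the periodic solutions form an unbounded set, so the conclusion of Theorem C fails.

Here $\mathcal G(v)\sim2c_*|r|^{1/2}$, so Theorem A applies although there is no a priori bound.

### 6.3. The assumptions $\lambda\ne0$ and (X)

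Neither assumption can be dropped from Theorem A(ii) or Theorem C. Let $\lambda$ be the principal eigenvalue, with $\phi>0$, and let $T=2\pi$. Choose a smooth $\chi$ equal to $1$ for $s\le-1$ and to $0$ for $s\ge0$. Put
$$b(t,s)=1-2\chi(s)(1-\cos(s-t)),\qquad f=\phi(x)\,b(t,s/\phi(x)).$$
Both $\mathcal G(r\phi)$ and $\langle g(r\phi),r\phi\rangle$ are asymptotic to $|r|$. However, $(t-2\pi j)\phi$ solves (P) for every integer $j$. A periodic solution would initially lie above one of these functions (by Hopf's lemma in the Dirichlet case). By comparison it would then be unbounded.

With Neumann conditions, only $\lambda\ne0$ fails in this example. With Dirichlet conditions, only (X) fails.

## 7. Proof of Theorem D

We show that bounded shifts of the argument become invisible after projection, an idea used in [KM, KKR]. Throughout, $v_j=r_j\phi_j$, where $r_j\to\infty$ and $\phi_j\to\phi$ both in $\mathbb S$ and a.e.

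**Claim.** *Let $h:\mathbb T\times\Omega_0\to C_b(\mathbb R)$ be bounded and strongly measurable. Suppose that each $h(t,x,\cdot)$ has a primitive that is $o(|s|)$. Then $\int_{\mathbb T\times\Omega_0}h(t,x,v_j)\phi\to0$.*

Approximate $h$ in $L^1(\mathbb T\times\Omega_0;C_b)$ by simple functions with values in the closed subspace of functions having such a primitive. This reduces the claim to $h=1_E(t,x)b(s)$, where $b=B'$ and $B(s)=o(|s|)$. Then
$$b(v_j)\nabla\phi_j=\nabla\big(B(r_j\phi_j)/r_j\big)\to0$$
in distributions on $\Omega_0$. Since $N$ is finite dimensional, $\nabla\phi_j\to\nabla\phi$ in $L^1_{loc}(\Omega_0)$. So every weak-* limit point $m$ of $b(v_j)$ satisfies $m\nabla\phi=0$. Hence $m\phi=0$ a.e. on $\Omega_0$, which proves the claim.

By (1), the semigroup $S(t)=e^{\lambda t}S_A(t)$ fixes $N$ and preserves $N^\perp$, and $I-S(T)$ is invertible on $N^\perp$. Let $u$ be a periodic solution of $(P_\varepsilon)$. Let $v$ be the orthogonal projection of $u(0)$ onto $N$, and put $w=u-v$. Then $\Pi F(u)=0$, and
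$$w(t)=S(t)\big((I-S(T))|_{N^\perp}\big)^{-1}z(T)+z(t),\qquad z(t)=\varepsilon\int_0^tS(t-s)F(u)(s)\,ds .$$
Since $F$ is bounded and the semigroup is compact, all such $z$, and hence all such $w$, lie in a compact subset of $C([0,T];L^2(\Omega))$.

Suppose that these solutions are unbounded. Then there are solutions $v_j+w_j$, with $v_j$ as above and $w_j\to w$ in $L^2(Q)$. As $f$ is bounded and Lipschitz,
$$-\langle g(v_j),\phi_j\rangle=\langle F(v_j+w_j)-F(v_j),\phi_j\rangle=\int_Qh(t,x,v_j)\phi+o(1),$$
where $h(t,x,s)=f(t,x,s+w(t,x))-f(t,x,s)$.

Outside $\Omega_0$, the integral tends to $0$ by dominated convergence. On $\Omega_0$ the claim applies: each $h(t,x,\cdot)$ has a bounded primitive, and $h$ is strongly measurable, as one sees by approximating $w$ by simple functions. This contradicts (2). Lemma 1 now gives the index formula.

Finally, suppose that the Cesàro limits $f_\pm$ exist, and put
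$$f_0=\tfrac12(f_++f_-)+\tfrac12(f_+-f_-)\tanh s.$$
Apply the claim to $f-f_0$ on $\Omega_0$, and dominated convergence to the remaining terms. This gives $\langle g(v_j),\phi_j\rangle\to\mathcal L(\phi)$. Since $\mathbb S$ is compact, $\mathcal L\ne0$ on $\mathbb S$ implies (2). ∎
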